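\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{rema}[thm]{Remark}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}
\def\H{\mathbb H}
\def\R{\mathbb R}
\def\S{\mathbb S}
\def\B{\mathbb B}
\def\s{\sigma}
\def\e{\varepsilon}
\def\tL{\widetilde L}
\def\tN{\widetilde N}
\def\cA{\mathcal A}
\def\cG{\mathcal G}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\bn{\mathbf n}
\def\fm{\mathfrak m}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A Sobolev inequality for Gauss-Bonnet curvature]{An optimal Sobolev inequality for the Gauss-Bonnet curvature of arbitrary hypersurfaces in hyperbolic space}
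\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for $2\le 2k<n-1$ the Gauss-Bonnet curvature $L_k$ of every closed connected embedded hypersurface $\Sigma=\partial\Omega$ in $\H^n$ satisfies
\[
\int_\Sigma \max\{L_k,0\}\,d\mu\ \ge\ C_{n-1}^{2k}(2k)!\;\omega_{n-1}^{\frac{2k}{n-1}}\,\cA(\Omega)^{\frac{n-1-2k}{n-1}},
\]
where $\cA(\Omega)$ is the least area needed to enclose $\Omega$. Geodesic spheres are the only extremals. In particular, the optimal Sobolev inequality of Ge, Wang and Wu, known for $k\ge2$ under nonnegative sectional curvature, holds for all outward minimizing hypersurfaces with $L_k\ge0$ and for all star-shaped hypersurfaces with $L_k>0$. For $k\ge2$ the positive part cannot be omitted, even for convex hypersurfaces whose principal curvatures are arbitrarily close to $1$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a Sobolev type inequality for hypersurfaces in the hyperbolic space $\H^n$. Throughout, $\Sigma$ is a smooth, closed, connected, embedded hypersurface, $\Omega$ is the domain it bounds, and $2\le 2k<n-1$. The $k$th Gauss-Bonnet curvature of the induced metric is
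\[
L_k=\frac1{2^k}\,\delta^{i_1\cdots i_{2k}}_{j_1\cdots j_{2k}}\,{R_{i_1i_2}}^{j_1j_2}\cdots{R_{i_{2k-1}i_{2k}}}^{j_{2k-1}j_{2k}},
\]
so that $L_1$ is the scalar curvature. Let $\kappa$ be the vector of principal curvatures for the outer normal, and let $p_j=\s_j(\kappa)/C_{n-1}^j$ be its normalized elementary symmetric functions. The Gauss equation gives \cite[Lemma 3.1]{GWW}
\begin{equation}\label{Lk}
L_k=C_{n-1}^{2k}(2k)!\,\tL,\qquad \tL:=\sum_{i=0}^k(-1)^iC_k^i\,p_{2k-2i}.
\end{equation}
Ge, Wang and Wu \cite{GWW} proved that horospherically convex hypersurfaces ($\kappa_i\ge1$) satisfy the \emph{optimal Sobolev inequality}
\begin{equation}\label{GWW}
\int_\Sigma L_k\,d\mu\ge C_{n-1}^{2k}(2k)!\;\omega_{n-1}^{\frac{2k}{n-1}}\,|\Sigma|^{\frac{n-1-2k}{n-1}},
\end{equation}
where $\omega_{n-1}=|\S^{n-1}|$. For very small hypersurfaces this becomes a Euclidean Alexandrov-Fenchel inequality. For very large ones it becomes the conformal Sobolev inequality of Guan and Wang \cite{GW}. Hu and Li \cite{HL} extended \eqref{GWW} to hypersurfaces of nonnegative sectional curvature ($\kappa_i\kappa_j\ge1$ for $i\ne j$). For $k\ge2$ this is, as far as we know, the weakest hypothesis in the literature, and it is still stronger than convexity.

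Our main result has no hypothesis on the curvature, the shape or the topology of $\Sigma$. Let $\cG$ be the connected component of $\{\kappa:\tL(\kappa)>0\}$ which contains $\{\kappa_i>1\ \forall i\}$, and put
\[
\Sigma_+=\{x\in\Sigma:\kappa(x)\in\cG\},\qquad
\cA(\Omega)=\inf\{\Per(E): E\supset\Omega,\ E\text{ bounded}\},
\]
where $\Per$ is the perimeter. One calls $\Sigma$ \emph{outward minimizing} if $\cA(\Omega)=|\Sigma|$.

\begin{thm}\label{main}
Let $2\le 2k<n-1$. Every closed connected embedded hypersurface $\Sigma=\partial\Omega$ in $\H^n$ satisfies
\begin{equation}\label{mainineq}
\int_{\Sigma_+}L_k\,d\mu\ge C_{n-1}^{2k}(2k)!\;\omega_{n-1}^{\frac{2k}{n-1}}\,\cA(\Omega)^{\frac{n-1-2k}{n-1}},
\end{equation}
with equality exactly for geodesic spheres.
\end{thm}

The left side is at most $\int_\Sigma\max\{L_k,0\}$. As an application we obtain \eqref{GWW} itself, with the sign of its integrand in place of the signs of all sectional curvatures.

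\begin{thm}\label{main2}
Let $2\le 2k<n-1$. Inequality \eqref{GWW} holds if $\Sigma$ is outward minimizing and $L_k\ge0$. In particular, it holds if $\Sigma$ is convex with $L_k\ge0$, and if $\Sigma$ is star-shaped with $L_k>0$. In each case only geodesic spheres give equality.
\end{thm}

Theorem \ref{main2} contains the theorems of \cite{GWW} and \cite{HL} quoted above. For $k=1$, Li, Wei and Xiong \cite{LWX} proved \eqref{GWW} for star-shaped strictly two-convex hypersurfaces. Their result allows $L_1$ to change sign and is not contained in ours. It shows that convexity suffices when $k=1$.

The quermassintegral inequalities deduced from \eqref{GWW} in \cite{GWW} were completed by Wang and Xia \cite{WX}, and Wei and Zhang \cite{WZ} have recently extended them to all convex bodies. One might therefore expect \eqref{GWW} to hold for all convex hypersurfaces. This fails for every $k\ge2$.

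\begin{thm}\label{counter}
Let $4\le 2k<n-1$ and $0<\e<1$. There are $c_0>0$ and convex hypersurfaces $\Sigma\subset\H^n$ of arbitrarily large area such that $|\kappa_i-1|<\e$ for all $i$ and $\int_\Sigma L_k\,d\mu\le-c_0|\Sigma|$.
\end{thm}

The proofs in \cite{GWW,HL,LWX} use smooth inverse curvature flows, which cannot start from a general $\Sigma$. We work instead with the level sets of a function $w$ on $\H^n$ and the quantities
\[
\int_{\{w=t\}}\theta^{2k+1}\tL\qquad\text{and}\qquad\int_{\{w=t\}}\theta^{\frac{(2k+1)(n-1)}{n-1-2k}},\qquad\text{where }\theta=\frac{|Dw|}{\sqrt{1+|Dw|^2}} .
\]
The first is the integral over $\{w<t\}$ of a polynomial $P$ in the second fundamental form and the height gradient of the graph of $w$ in $\H^n\times\R$. The key observation is that $P$ is hyperbolic in G\aa rding's sense in both arguments \emph{jointly}, and that the second quantity increases in $t$ when the graph lies in the G\aa rding cone. We solve approximately an obstacle problem for the equation $P=0$. This carries both quantities from $\Sigma$ to infinity, where they are compared, as in \cite{GWW}, by the inequality of Guan and Wang.

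The form of \eqref{mainineq} is modeled on the extended Minkowski inequality in $\R^n$ of Agostiniani, Fogagnolo and Mazzieri \cite{AFM}, who also replace a flow by an exterior potential. For higher order Euclidean versions of their method see Wang and Yang \cite{WY}. Our integral identity is a hyperbolic analogue of the identity of Reilly \cite{Reilly} which underlies Lam's Penrose inequality for graphs \cite{Lam}. We also borrow the exponential penalization from Berman \cite{Berman}, the test function of the curvature estimate from Caffarelli, Nirenberg and Spruck \cite{CNS}, and the reflection argument from Chow and Gulliver \cite{CG}.

Section 2 collects the results that we quote. Section 3 introduces $P$, Section 4 treats the obstacle problem, and Section 5 describes the behavior at infinity. Theorems \ref{main} and \ref{main2} are proved in Section 6. Section 7 contains the proof of Theorem \ref{counter} and states the case which remains open.

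\section{Preliminaries}

From now on
\[
m=n-1,\qquad q=\frac{m-2k}{2k+1}\in(0,m).
\]
We regard symmetric functions of $\kappa$ as functions of an $m\times m$ matrix $B$. Let $\Gamma_j^+=\{\s_1>0,\dots,\s_j>0\}$. The Newton tensor $T_j$ is the derivative of $\s_{j+1}$, with $T_{-1}=0$. On $\Gamma^+_{j+1}$ one has $0\le T_j\le C\s_jI$. We write $\tL'$ for the derivative of $\tL$.

For a polynomial $Q(x)=\sum_{j\le m}a_jx^j$ put $[Q]=\sum a_jp_j$. Then $[(x-1)^j](B)=p_j(B-I)$ and $\tL=[(x^2-1)^k]$. Set $\tN=[x(x^2-1)^k]$. Expanding at $x=1$ we see that, as polynomials in $B-I$,
\begin{equation}\label{vertex}
\tL\text{ and }\tN\text{ both equal }2^kp_k(B-I)+\text{terms of degree}>k .
\end{equation}
By \cite[proofs of Lemmas 4.3 and 4.5]{GWW}, the functions $\tL$, $\tN$ and $p_1\tL-\tN$ are positive multiples of the symmetrizations of
\begin{equation}\label{products}
\Pi_k,\qquad \kappa_{2k+1}\Pi_k,\qquad \kappa_{2k+1}(\kappa_{2k-1}-\kappa_{2k})^2\,\Pi_{k-1},
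\end{equation}
respectively, where $\Pi_j=\prod_{i=1}^j(\kappa_{2i-1}\kappa_{2i}-1)$.

If a hypersurface of $\H^n$ with shape operator $B$ moves with normal velocity $f$, then $\partial_tB=-\nabla^2f-f(B^2-I)$. Hence (compare \cite[Lemma 4.1]{GWW})
\begin{equation}\label{var}
\begin{split}
\partial_t(\s_j\,d\mu)&=\big\{\big((j+1)\s_{j+1}+(n-j)\s_{j-1}\big)f-\langle T_{j-1},\nabla^2f\rangle\big\}d\mu,\\
\partial_t(\tL\,d\mu)&=\big\{(m-2k)\tN f-\langle\tL',\nabla^2f\rangle\big\}d\mu .
\end{split}
\end{equation}
The tensors $T_{j-1}$ and $\tL'$ are divergence free by the Codazzi equation.

A real homogeneous polynomial $P$ of degree $d$ is \emph{hyperbolic} in the direction $e$ if $P(e)>0$ and $t\mapsto P(y+te)$ has only real zeros for each real $y$. By G\aa rding's theorem \cite{Garding}, the component of $\{P\neq0\}$ containing $e$ is then a convex cone, it equals $\{y:P(y+te)>0\ \forall t\ge0\}$, and $P^{1/d}$ is concave on it.

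The Grace-Walsh-Szeg\H{o} theorem \cite[Chapter 3]{RS} says that if all $\kappa_i$ lie in the open upper half-plane, then $[Q](\kappa)=Q(\zeta)$ for some $\zeta$ in that half-plane. This applies to the eigenvalues of a complex symmetric matrix with positive definite imaginary part. Thus
\begin{equation}\label{GWS}
[Q](B)\ne0\quad\text{if $\im B>0$ and $Q$ has no zero with $\im x>0$.}
\end{equation}
In particular $[(x^2-s^2)^k](B)$ is hyperbolic in $(B,s)$ in the direction $(I,0)$. Taking the section $s=1$ of its cone, we find that
\[
\cG=\{B:\tL(B+tI)>0\ \ \forall t\ge0\}
\]
and that $\cG$ is convex. The function $\tL^+$, equal to $\tL$ on $\cG$ and to $0$ elsewhere, is continuous.

Let $g_0$ be the round metric on $\S^m$. The metric $g_\varphi=e^{2\varphi}g_0$ has Schouten tensor
\[
A_\varphi=-\nabla^2\varphi+d\varphi\otimes d\varphi+\tfrac12(1-|\nabla\varphi|^2)g_0 .
\]
We write $g_\varphi\in\Gamma_k^+$ if $g_\varphi^{-1}A_\varphi\in\Gamma_k^+$ everywhere, and we set $d\fm_\varphi=2^kp_k(g_\varphi^{-1}A_\varphi)\,dvol_{g_\varphi}$. The inequality of Guan and Wang \cite[Theorem 1]{GW} reads
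\begin{equation}\label{GW}
\fm_\varphi(\S^m)\ge\omega_m^{\frac{2k}m}\,vol(g_\varphi)^{\frac{m-2k}m}\qquad\text{if }g_\varphi\in\Gamma_k^+ .
\end{equation}

\begin{lemm}\label{conf}
For $\varphi_*\in C(\S^m)$ and $\e>0$ there is a smooth $\varphi>\varphi_*$ with $g_\varphi\in\Gamma_k^+$ and $\fm_\varphi(\{\varphi>\varphi_*+\e\})<\e$.
\end{lemm}

\begin{proof}
Choose a smooth $\varphi_0$ with $\e/4<\varphi_0-\varphi_*<3\e/4$, and let $a=1+\max|\varphi_0|$. By Viaclovsky \cite[Theorem 1 and Proposition 2]{Via}, an equation $\s_k^{1/k}(g_0^{-1}A_\varphi)=f(x,\varphi)$ with smooth $f>0$ and $f(x,a)<\s_k^{1/k}(I/2)<f(x,-a)$ has a smooth solution with $|\varphi|<a$ and $g_\varphi\in\Gamma_k^+$. We take $f=e^{N(\varphi_0-\varphi)}$ with $N$ large.

At a minimum of $\varphi-\varphi_0$ we have $A_\varphi\le A_{\varphi_0}$, so $f\le C$ there. Hence $\varphi\ge\varphi_0-C/N>\varphi_*$. On $\{\varphi>\varphi_*+\e\}$ the density of $\fm_\varphi$ with respect to $g_0$ is at most $Ce^{-kN\e/4}$.
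\end{proof}

Finally, intersecting with a ball does not increase perimeter, so the infimum $\cA(\Omega)$ is attained inside any ball containing $\Omega$. We call a minimizer $E$ an \emph{envelope} of $\Omega$. It is an almost minimizer of perimeter, and we always take its open representative. At a point of $\partial E\cap\Sigma$ its tangent cones contain a half-space, hence are half-spaces. So in every dimension $\partial E$ is a $C^1$ hypersurface near such a point; see \cite[Theorem 1.3]{HI}.

\section{Relationship between a graph and its level sets}

Let $A$ be a symmetric $n\times n$ matrix and $0\ne X\in\R^n$. In an orthonormal basis with $X=\theta e_n$, $\theta>0$, write
\begin{equation}\label{blocks}
A=\theta\begin{pmatrix}B&b\\ b^T&c\end{pmatrix},
\end{equation}
and define
\begin{equation}\label{P}
P(A,X)=(2k+1)\,\theta^{2k+1}\big\{q\tN(B)+c\tL(B)-\tL'(B)(b,b)\big\}.
\end{equation}

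\begin{lemm}\label{hyp}
$P$ extends to an $O(n)$-invariant homogeneous polynomial of degree $2k+1$ in $(A,X)$, and $P(A,0)$ is a positive multiple of $\s_{2k+1}(A)$. It is hyperbolic in the direction $(I,0)$.
\end{lemm}

\begin{proof}
We have
\begin{equation}\label{minors}
\begin{split}
\s_{j+1}(A)&=\theta^{j+1}\{\s_{j+1}(B)+c\s_j(B)-T_{j-1}(B)(b,b)\},\\
T_j(A)(X,X)&=\theta^{j+2}\s_j(B).
\end{split}
\end{equation}
With $j=2k-2i$ and $a_i=\frac{(m-2k)(j+1)}{m-j}-(2k+1)$, this gives
\[
P=\sum_{i=0}^k(-1)^i\frac{C_k^i}{C_m^j}\Big\{(2k+1)|X|^{2i}\s_{j+1}(A)+a_i|X|^{2i-2}\,T_{j+1}(A)(X,X)\Big\}.
\]
Since $a_0=0$, the first assertion follows.

As $\s_{2k+1}$ is hyperbolic, it remains to show that $P(A,X)\ne0$ when $X\neq0$ is real and $\im A>0$. Let $\im y\ge0$. By \eqref{GWS}, neither $\tL(B)$ nor $\tN(B)+y\tL(B)$ vanishes. Hence $\im(\tN/\tL)>0$. Since $\tL$ is affine in rank one directions,
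\[
(c+y)\tL(B)-\tL'(B)(b,b)=(c+y)\,\tL\Big(B-\frac{bb^T}{c+y}\Big).
\]
The last matrix is a Schur complement of a matrix with positive definite imaginary part, so it has positive definite imaginary part too. By \eqref{GWS} the right side is not zero. Hence $\im\big(c-\tL'(b,b)/\tL\big)>0$, and altogether $\im(P/\tL)>0$.
\end{proof}

Let $\cK$ be the G\aa rding cone of $P$ and
\[
\Lambda(A,X)=\sup\{t:(A-tI,X)\in\cK\}.
\]
Thus $\cK=\{\Lambda>0\}$ and $\overline\cK=\{\Lambda\ge0\}$.

\begin{lemm}\label{cone}
\begin{enumerate}[(i)]
\item $\Lambda$ is concave, positively homogeneous, Lipschitz, $O(n)$-invariant and nondecreasing in $A$. Moreover $\Lambda(A,X)\le\Lambda(A,0)\le\frac1n\tr A$.
\item For $X\ne0$, we have $(A,X)\in\cK$ if and only if $B\in\cG$ and $P(A,X)>0$. In this case $p_1(B)>1$ and $qp_1(B)+c>0$.
\item On $\cG$ we have $p_1>1$ and $\tN\le p_1\tL$, with equality only at multiples of $I$.
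\item There is $c_1>0$ such that for $0<\eta\le1$ and $y=(y',y_n)\in\R^n$ with $|y|\le1$,
\[
\Lambda\big(\diag(1,\dots,1,\eta^2),(\eta y',y_n)\big)\ge c_1(1-|y|).
\]
\item If $|\Lambda(A,X)|\le\e\le\frac12$, then $|P(A,X)|\le C\e\,\s_{2k+1}(A+I)$.
\end{enumerate}
\end{lemm}

\begin{proof}
(i) The cone $\cK$ is convex and invariant, and contains $(A,0)$ for $A>0$. This gives the listed properties. The two inequalities follow by averaging over $\{\pm I\}$ and over $O(n)$.

(ii) For fixed $X$ the set $\{B\in\cG,\ P>0\}$ is the epigraph, in the variable $c$, of a continuous function on $\cG\times\R^m$. It is connected and contains $tI$ for large $t$, so it lies in $\cK$.

Conversely, let $(A,X)\in\cK$ and $t\ge0$. We remain in $\cK$ if we replace $B$ by any $B'$ near $B+tI$ and increase $c$ arbitrarily. Hence $\tL(B')\ge0$. As a function of the eigenvalues, $\tL$ is harmonic and nonconstant, so it has no local minimum. Therefore $\tL(B+tI)>0$, and $B\in\cG$. Averaging over $O(m)$ shows that the pair with blocks $(p_1I,0,c)$ lies in $\cK$. This means that $p_1>1$ and $qp_1+c>0$.

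(iii) Take $b=0$ in (ii). We get $p_1>1$ and $\tN/\tL\le p_1$ on $\cG$, and $\tN/\tL$ is concave because $\cK$ is convex. If equality held at a nonscalar $B$, it would hold on the segment from $B$ to $2I$. It would then hold at a nonscalar matrix larger than $I$, contrary to \eqref{products}.

(iv) By concavity it suffices to treat $y=0$ and $|y|=1$. The first case holds since $\diag(1,\dots,1,0)\in\Gamma^+_{2k+1}$. In the second, call the pair $(A,X)$ and let $\theta=|X|\le1$. Then $A(X,X)=\eta^2$. The matrix $A-\eta^{-2}AX\otimes AX\le A$ annihilates $X$, and its other eigenvalues are $\theta^2,1,\dots,1$. Its blocks are $B=\diag(\theta,\theta^{-1},\dots,\theta^{-1})$, $b=0$, $c=0$. By \eqref{products} and (ii), adding $tI$ with any $t>0$ gives a point of $\cK$.

(v) Write $P(A+tI,X)=P(I,0)\prod_j(t+\lambda_j)$, where $\min\lambda_j=\Lambda$. Then $|\lambda_j|\le1+\lambda_j$ and $|\Lambda|\le2\e(1+\Lambda)$. So $|P(A,X)|\le2\e P(A+I,X)\le2\e P(A+I,0)$, because $P^{1/(2k+1)}$ is concave on $\cK$ and even in $X$.
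\end{proof}

Let $w$ be a function on a Riemannian $n$-manifold $M$ with connection $D$, and let $z$ be the height function on $M\times\R$. Put
\[
\rho=|Dw|,\qquad\eta=(1+\rho^2)^{-1/2},\qquad\theta=\rho\eta,\qquad\bn=Dw/\rho .
\]
The graph of $w$ has unit normal $\nu=\eta(Dw,-1)$ and second fundamental form $h=\eta D^2w$. We denote its connection by $\nabla$. In an orthonormal frame of the graph we set
\[
P[w]=P(h,\nabla z),\qquad\Lambda[w]=\Lambda(h,\nabla z).
\]
Where $\rho>0$, choose $e_1,\dots,e_m$ tangent to the level set and $e_n=\eta(\bn+\rho\partial_z)$. Then $\nabla z=\theta e_n$, the block $B$ in \eqref{blocks} is the shape operator of the level set, and
\begin{equation}\label{bc}
b=\eta D^\top\log\rho=\eta^{-1}D^\top\log\theta,\qquad c=\eta^2\partial_\bn\log\rho=\partial_\bn\log\theta ,
\end{equation}
where $D^\top$ is the gradient along the level set.

We call a continuous function $w$ \emph{admissible} if $\Lambda[w]\ge0$ in the viscosity sense, that is, if $\Lambda[f](x)\ge0$ whenever $f$ is smooth and $w-f$ has a local maximum at $x$. Admissibility is local. It is preserved by isometries, addition of constants, finite maxima and locally uniform limits.

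\begin{lemm}\label{flux}
Let $w\in C^{1,1}_{loc}(\H^n)$. Suppose that $K=\{w\le t_0\}$ is compact and that $w$ is smooth with $Dw\ne0$ near $\{w=t_0\}$. Then, for $1\le j\le2k+1$,
\begin{align}
\int_KP[w]\,dvol&=\int_{\partial K}\theta^{2k+1}\tL\,d\mu,\label{flux1}\\
\int_K\big\{j\s_j(h)+(n-j+1)T_{j-2}(h)(\nabla z,\nabla z)\big\}dvol&=\int_{\partial K}\theta^j\s_{j-1}(B)\,d\mu .\label{flux2}
\end{align}
Here $dvol$ is the volume element of $\H^n$.
\end{lemm}

\begin{proof}
We can approximate $w$ on $K$ by smooth Morse functions which equal $w$ near $\partial K$, converge in $C^1$, and have bounded Hessians converging almost everywhere. So assume that $w$ is Morse.

Let $J(t)=\int_{\{w=t\}}\theta^{2k+1}\tL$. The level sets move with velocity $1/\rho$. At regular values, \eqref{var} and an integration by parts give
\[
J'=\int_{\{w=t\}}\frac{\theta^{2k+1}}\rho\Big\{(m-2k)\tN+(2k+1)\big(\tL\,\partial_\bn\log\theta-\tL'(D^\top\log\theta,D^\top\log\rho)\big)\Big\}.
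\]
By \eqref{bc} this is $\int_{\{w=t\}}P[w]/\rho$. Since $|B|\le C/\theta$, the integrand of $J$ is $O(\theta)$. Hence $J$ is continuous across the finitely many critical values and vanishes at $\min w$. The coarea formula yields \eqref{flux1}. The same argument for $\theta^j\s_{j-1}(B)$, together with \eqref{minors}, yields \eqref{flux2}.
\end{proof}

\section{An obstacle problem}

The equation $\Lambda[w]=0$ is degenerate elliptic. The following approximate solutions are enough for our purpose.

\begin{prop}\label{obstacle}
Let $\psi\in C^\infty(\H^n)$ and let $\underline w\le\psi$ be admissible. Suppose that $\underline w=\psi$ and $\Lambda[\psi]>0$ outside a compact set. Then there is a constant $C$ such that for every small $\tau>0$ there exists $w_\tau\in C^{1,1}_{loc}(\H^n)$ with
\begin{enumerate}[(i)]
\item $\underline w\le w_\tau\le\psi$ and $|D(w_\tau-\psi)|\le C$;
\item $\Lambda[w_\tau]\ge-C\sqrt\tau$ in the viscosity sense and almost everywhere;
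\item $|\Lambda[w_\tau]|\le C\sqrt\tau$ almost everywhere on $\{w_\tau<\psi\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose open balls $U_1\Subset U_2$ such that $U_1$ contains the compact set. Embed a neighborhood of $\overline U_2$ isometrically in a closed Riemannian manifold $M$. Extend $\psi$ smoothly from there to $M$, and put $\underline w=\psi$ on $M\setminus U_1$. There are a smooth function $s\ge0$ vanishing on $U_2$ and a number $c_0\in(0,1)$ with $\Lambda[\psi]+s\ge2c_0$ on $M\setminus U_1$.

Let $\Lambda_\tau=\Lambda+\tau\tr A$. Mollify $\Lambda_\tau$ with a radial kernel at scale $\tau$ and add a suitable multiple of $\tau$. We obtain a smooth, concave, $O(n)$-invariant function $F(A,X)$ with
\begin{equation}\label{F1}
\tau\le F-\Lambda_\tau\le C\tau,\qquad\tau I\le(F^{ij})\le CI,\qquad|F^i|\le C,
\end{equation}
where $F^{ij}=\partial F/\partial A_{ij}$ and $F^i=\partial F/\partial X_i$. By concavity, the derivative of $F$ in any direction is at least its asymptotic slope in that direction, and $F(0)$ lies below every tangent plane. So at each $(A,X)$, and for all $(A',X')$,
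\begin{equation}\label{F2}
\begin{gathered}
F^{ij}A'_{ij}+F^iX'_i\ge\Lambda_\tau(A',X'),\\
F-C\tau\le F^{ij}A_{ij}+F^iX_i\le F .
\end{gathered}
\end{equation}
For $N$ large depending on $\tau$ we consider on $M$ the equation
\begin{equation}\label{pen}
F[w]:=F(h,\nabla z)=\beta-s,\qquad\beta:=e^{N(w-\psi)} .
\end{equation}
In Steps 1--3, $w$ is a smooth solution and $C$ is independent of $\tau$ and $N$.

\smallskip
\emph{Step 1: $C^0$ estimate.} At a maximum of $w-\psi$ we have $\beta\le F[\psi]+s$. So $\beta\le C$ on $M$.

Let $\delta=|\log\tau|/N$, and let $0\le\zeta\le1$ be a cutoff function equal to $1$ on $U_1$ and to $0$ outside $U_2$. Consider a minimum point of $w-\underline w+\delta\zeta$. If it lies in $U_1$, then $\Lambda[w]\ge0$ there. So $\beta\ge\tau$ at that point, and the minimum is nonnegative. Otherwise $\beta\ge F[\psi-\delta\zeta]+s\ge c_0$ at that point. In both cases
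\begin{equation}\label{C0}
\underline w-\delta\zeta+N^{-1}\log c_0\le w\le\psi+C/N .
\end{equation}
In particular $\beta\ge c_0$ outside $U_2$. Hence $s+|F[w]|\le C\beta$ on $M$.

\smallskip
\emph{Step 2: gradient estimate.} We compute on the graph, with
\[
\cL=F^{ij}\nabla_i\nabla_j+\eta F^i\nabla_i,\qquad S=F^{ij}h_{il}h_{lj}\ge\tau|h|^2 .
\]
A function $f$ on $M\times\R$ satisfies $f_{ij}=\bar\nabla^2_{ij}f-f_\nu h_{ij}$. Thus $z_{ij}=\eta h_{ij}$, and also $\eta_i=-h_{il}z_l$. The ambient curvature tensor annihilates $\partial_z$, and $\nabla z=\partial_z+\eta\nu$. So the Codazzi equation gives $h_{il;j}z_l=h_{ij;l}z_l+O(\eta)$. Differentiating \eqref{pen} once, we obtain
\begin{equation}\label{Leta}
\cL\eta=-\eta S-N\beta\,\langle\nabla(z-\psi),\nabla z\rangle+O(\eta).
\end{equation}
Here we used that $\langle\nabla f,\nabla z\rangle=\eta f_\nu$ for functions $f$ on $M$. It follows that
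\begin{equation}\label{logeta}
\cL(-\log\eta)\ge N\beta(\eta^{-1}-C)-C .
\end{equation}

Let $V\in C^\infty(M)$ equal $\cosh r$ on $U_2$, where $r$ is the distance from the center. Then
\[
\cL V=F^{ij}\bar\nabla^2_{ij}V+F^i(V_\nu z_i+\eta V_i)-V_\nu(F^{ij}h_{ij}+F^iz_i).
\]
The last term is $O(\beta+\tau)$ by \eqref{F2}, and the first two are bounded. On $U_2$ write $DV=V(y',y_n)$ in the frame $e_1,\dots,e_m,\bn$, where $\bn$ is any unit vector if $Dw=0$. Then $|y|=\tanh r$, and in the frame $e_1,\dots,e_n$
\[
\bar\nabla^2V=V\diag(1,\dots,1,\eta^2),\qquad V_\nu\nabla z+\eta\nabla V=V(\eta y',y_n).
\]
By \eqref{F2} and Lemma \ref{cone}(iv), the sum of the first two terms has a positive lower bound on $U_2$. Since $\beta\ge c_0$ elsewhere, $\cL V\ge c_2-C\beta$ on all of $M$ for some $c_2>0$.

Fix $a$ so large that $ac_2$ exceeds the last constant in \eqref{logeta}. At a maximum of $-\log\eta+aV$ we get $N(\eta^{-1}-C)\le aC$. Hence $\eta\ge2\eta_0$ on $M$, with $\eta_0>0$ independent of $\tau$ and $N$.

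\smallskip
\emph{Step 3: $|h|\le C\tau^{-1/2}$.} Let $\kappa_1$ be the largest eigenvalue of $h$. Lemma \ref{cone}(i) and $F[w]\ge-C$ give $\tr h\ge-C$, so it suffices to bound $\kappa_1$ from above. Consider a maximum point of $\kappa_1/(\eta-\eta_0)$. We may assume that $h$ is diagonal there and that $h_{11}=\kappa_1\ge1$. The Gauss and Codazzi equations give
\begin{align*}
F^{ij}h_{ij;11}&=F^{ij}h_{11;ij}-\kappa_1^2F^{ij}h_{ij}+\kappa_1S+O(\kappa_1),\\
F^iz_{i;11}&=\eta F^ih_{11;i}-\kappa_1^2F^1z_1+O(1).
\end{align*}
Since $F$ is jointly concave, the sum of the left sides is at least $(\beta-s)_{11}$.

For diagonal $A$, the function $F(A,X)$ is even and concave in each $X_i$. So $F^iz_i\le0$ for each single index $i$, and \eqref{F2} gives
\[
F^{ij}h_{ij}+F^1z_1\ge F-C\tau\ge-s-C\tau .
\]
Moreover $(\beta-s)_{11}\ge N\beta\big((\eta+\psi_\nu)\kappa_1-C\big)-C\kappa_1$. At the maximum point we have $\cL h_{11}/\kappa_1\le\cL\eta/(\eta-\eta_0)$. With \eqref{Leta} we arrive at
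\begin{equation}\label{C2}
0\ge\eta_0\tau\kappa_1^2-(s+C\tau)\kappa_1-C+N\beta\,\Xi,
\end{equation}
where
\[
\Xi=\eta\big(1+\langle Dw,D\psi\rangle\big)-\frac C{\kappa_1}+\frac{\eta^2\langle Dw,Dw-D\psi\rangle}{\eta-\eta_0}.
\]
As $\Xi\ge-C$, this first gives the crude bound $|D^2w|\le C_\tau\sqrt N$ on $M$.

The function $f=\psi-w+C/N$ is nonnegative, so $|Df|^2\le C_\tau\sqrt Nf$. Where $N\beta\ge1$ we have $f\le(C+\log N)/N$. Hence $|Dw-D\psi|$ tends to $0$ uniformly on this set as $N\to\infty$. Thus, unless $\kappa_1\le C$, at our point either $\Xi\ge\frac12$ or $N\beta<1$. In both cases $N\beta\,\Xi\ge\frac12N\beta-C$. Also $s\kappa_1\le C_\tau\beta\sqrt N\le\frac12N\beta$ for large $N$. Now \eqref{C2} becomes $\eta_0\tau\kappa_1^2\le C\tau\kappa_1+C$, which proves the claim.

\smallskip
\emph{Step 4: existence.} Fix $\tau$ and $N$. Choose a constant $a_0>0$ with $s_0:=a_0-F[\psi]\ge s$, and replace $s$ in \eqref{pen} by $s_t=(1-t)s_0+ts$. For $t=0$ a solution is $\psi+N^{-1}\log a_0$. The linearized operator has zeroth order coefficient $-N\beta<0$, so it is invertible.

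We need estimates uniform in $t$, which may now depend on $\tau$ and $N$. The bounds \eqref{C0} persist because $s_t\ge s$. So does \eqref{logeta}, and
\[
\cL(z^2)=2F^{ij}z_iz_j+2z\eta(F^{ij}h_{ij}+F^iz_i)\ge2\tau\theta^2-C\eta .
\]
The maximum principle for $-\log\eta+az^2$ with $a$ large therefore bounds the gradient. The crude bound of Step 3 controls $D^2w$. The equation is then uniformly elliptic and concave in $D^2w$. The Evans-Krylov and Schauder estimates and the continuity method \cite[Chapter 17]{GT} give a smooth solution for $t=1$.

\smallskip
\emph{Step 5: the limit $N\to\infty$.} By \eqref{F1} and Step 3, $\Lambda[w]=\beta+O(\sqrt\tau)$ on $U_2$. A subsequence of the solutions converges in $C^1$ to a function $w_\tau\in C^{1,1}$, which satisfies (i) by \eqref{C0} and Step 2. On compact subsets of $\{w_\tau<\psi\}$ we have $\beta\to0$. Viscosity inequalities pass to the limit, and for a $C^{1,1}$ function they hold almost everywhere. Since $w_\tau=\psi$ outside $U_1$, we may extend $w_\tau|_{U_2}$ by $\psi$ to $\H^n$. This gives (ii) and (iii).
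\end{proof}

\section{Asymptotic behavior}

Let $(r,\xi)\in\R^+\times\S^m$ be polar coordinates about a point of $\Omega$, let $\B_R=\{r<R\}$, and put $\ell=\log\sinh r$ and $\gamma=\min\{1,q\}$. For $\varphi\in C^\infty(\S^m)$ set
\[
d_\varphi=\ell-\varphi(\xi),\qquad S_t=\{d_\varphi=t\}.
\]
For a smooth function $\lambda$ on a half-line, with $0<\lambda\le2$ and $|\lambda'|\le2\lambda$, set
\[
\Psi_\lambda(t)=-\int_t^\infty\big(\lambda(s)e^{-s}\big)^q\,ds .
\]
We write $\Psi_\pm$ for the functions belonging to $\lambda_\pm=1\mp e^{-\gamma t}$. Both are asymptotic to $-e^{-qt}/q$.

\begin{lemm}\label{far}
For every $\varphi$ we have $\Lambda[\Psi_-(d_\varphi)]<0$ outside a compact set. If $g_\varphi\in\Gamma_k^+$, then in the coordinates $(t,\xi)$ with $t=d_\varphi$, and uniformly in $\lambda$,
\begin{equation}\label{Pfar}
P[\Psi_\lambda(d_\varphi)]\,dvol=\big\{(\lambda^{m-2k})'+O(e^{-2\gamma t})\big\}\,dt\,d\fm_\varphi .
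\end{equation}
In this case $w=\Psi_+(d_\varphi)$ satisfies $\Lambda[w]>0$ outside a compact set, and
\begin{equation}\label{limits}
\lim_{t\to\infty}\int_{S_t}\theta^{2k+1}\tL=\fm_\varphi(\S^m),\qquad\lim_{t\to\infty}\int_{S_t}\theta^{m/q}=vol(g_\varphi).
\end{equation}
\end{lemm}

\begin{proof}
The hypersurface $S_t$ is the radial graph $\sinh r=e^{t+\varphi}$. As computed in \cite[Section 5]{GWW}, its metric is $e^{2t}(g_\varphi+O(e^{-2t}))$ and
\[
B=I+e^{-2t}g_\varphi^{-1}A_\varphi+O(e^{-4t}).
\]
Also $|Dd_\varphi|^2=1+(1+|\nabla\varphi|_{g_0}^2)e^{-2\ell}$. For $w=\Psi_\lambda(d_\varphi)$ we therefore get from \eqref{bc}
\[
\theta=(\lambda e^{-t})^q\big(1+O(e^{-2\gamma t})\big),\qquad b=O(e^{-3t}),\qquad c=q\frac{\lambda'}\lambda-q+O(e^{-2\gamma t}).
\]
For $\lambda=\lambda_-$ this gives $qp_1+c<0$ for large $t$, so $\Lambda<0$ by Lemma \ref{cone}(ii).

Now let $g_\varphi\in\Gamma_k^+$ and let $t$ be large. By \eqref{vertex} we have $\tL(B+yI)>0$ for $0\le y\le Ce^{-2t}$, while $B+yI>I$ for larger $y$. Hence $B\in\cG$. Again by \eqref{vertex},
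\[
\tL\,d\mu=e^{(m-2k)t}\big(1+O(e^{-2t})\big)d\fm_\varphi,\qquad\tN/\tL=1+O(e^{-2t}),\qquad|\tL'|/\tL=O(e^{2t}).
\]
Inserting these in \eqref{P} gives \eqref{Pfar}. They also give \eqref{limits}. Finally $\Lambda[\Psi_+(d_\varphi)]>0$ follows from \eqref{Pfar} and Lemma \ref{cone}(ii).
\end{proof}

Let $Z>0$, and let $\psi_0\in C_c^\infty(\B_R)$ satisfy $-Z\le\psi_0\le0$ and $\psi_0=-Z$ on $\Omega$. Denote by $\mathcal S$ the set of admissible functions $w\le\psi_0$ on $\H^n$.

\begin{prop}\label{profile}
All members of $\mathcal S$ are negative. There is $\varphi_*\in C(\S^m)$ with the following properties.
\begin{enumerate}[(i)]
\item For each $\e>0$ there is a compact set outside which $w\le-\frac1qe^{-q(\ell-\varphi_*+\e)}$ for all $w\in\mathcal S$.
\item If $\varphi>\varphi_*$ is smooth and $g_\varphi\in\Gamma_k^+$, then some $\underline w\in\mathcal S$ equals $\Psi_+(d_\varphi)$ outside a compact set and satisfies $\underline w\ge-C_0$ outside $\B_{R+1}$. Here $C_0$ depends only on $n$, $k$ and $R$.
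\end{enumerate}
\end{prop}

\begin{proof}
Let $u=\sup_{w\in\mathcal S}w$. The definition of admissibility gives the following comparison principle. Suppose that $f$ is smooth on the closure of an exterior domain, with $\Lambda[f]<0$ and $f\to0$ at infinity. If $u\le f$ on the boundary, then $u\le f$ on the domain.

\smallskip
\emph{Radial barriers.} An increasing radial function has $B=\coth r\,I$, $b=0$ and $c=\theta'/\theta$. So $\Lambda$ has the sign of $(\theta\sinh^qr)'$. Let $w_0$ be the radial function vanishing at infinity with
\[
\theta=\frac Z{\sqrt{1+Z^2}}\,\min\{1,\vartheta\},\qquad\vartheta=\Big(\frac{\sinh(R+1)}{\sinh r}\Big)^q .
\]
It is admissible. Indeed, no smooth function touches it from above at the origin. At $r=R+1$ it is $C^1$, and the Hessian of such a function dominates the one-sided Hessians of $w_0$. Its slope on $\B_{R+1}$ is $Z$, so $w_0\le-Z$ on $\B_R$ and $w_0\in\mathcal S$. Outside $\B_{R+1}$ we have
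\[
-w_0\le\int_{R+1}^\infty\vartheta(1-\vartheta^2)^{-1/2}dr=:C_0-1<\infty .
\]

For an upper bound, use the comparison principle outside a small ball $\B_{r_0}\subset\Omega$, with the radial function given by $\theta=a(1+e^{-r})\sinh^{-q}r$ for small $a>0$. We conclude that $u<0$ everywhere, and that $-ue^{q\ell}$ lies between two positive constants for large $\ell$.

\smallskip
\emph{Reflection.} Let $H$ be a closed half-space disjoint from $\overline\B_R$, and let $\iota$ be the reflection in $\partial H$. For $w\in\mathcal S$, let $\hat w$ equal $\max\{w,w\circ\iota\}$ on $H$ and $w$ elsewhere. Since $\hat w\ge w$ with equality on $\partial H$, it is admissible also at points of $\partial H$. Thus $\hat w\in\mathcal S$, and $u\ge u\circ\iota$ on $H$. In other words, $u(x)\ge u(x')$ whenever $\dist(x,p)>\dist(x',p)$ for all $p\in\overline\B_R$. Now
\[
\log\cosh\dist(x,p)=\ell+\log\big(\coth r\cosh r_p-\sinh r_p\,\langle\xi,\xi_p\rangle\big).
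\]
For $\ell\ge\ell_1$ with $\ell_1$ large, the $\ell$-derivative of this function is at least $\frac12$ and its $\xi$-derivative is bounded. Hence
\begin{equation}\label{refl}
u(\ell,\xi)\ge u(\ell',\xi')\qquad\text{if }\ell'\ge\ell_1\text{ and }\ell-\ell'>C|\xi-\xi'| .
\end{equation}

For large $t$ put $\varphi_t(\xi)=\sup\{\ell:u(\ell,\xi)\le-e^{-qt}/q\}-t$. These functions are uniformly bounded by the radial barriers and uniformly Lipschitz by \eqref{refl}. Let $\varphi_*$ be their uniform limit along a sequence $t_j\to\infty$.

\smallskip
\emph{Proof of (i).} Take a smooth $\varphi$ with $\varphi_*-\e/2<\varphi<\varphi_*$. For large $j$, on $\{d_\varphi=t_j\}$ we have $u\le-e^{-qt_j}/q\le\Psi_-(t_j+\e/2)$. By Lemma \ref{far} and comparison, $u\le\Psi_-(d_\varphi+\e/2)$ on $\{d_\varphi\ge t_j\}$. Since $\Psi_-(t)\le-e^{-qt}/q$, (i) follows.

\smallskip
\emph{Proof of (ii).} Let $0<\e<\min(\varphi-\varphi_*)$ and $t=t_j-\e$ with $j$ large. On $S_t$ we have $u>-e^{-qt_j}/q>\Psi_+(t)$. By compactness, the maximum $w_1$ of $w_0$ and finitely many other members of $\mathcal S$ satisfies $w_1-a>\Psi_+(t)$ on $S_t$ for some $a\in(0,1)$. Put $\underline w=w_1-a$ inside $S_t$ and $\underline w=\max\{w_1-a,\Psi_+(d_\varphi)\}$ outside. This function belongs to $\mathcal S$ and is at least $w_0-1$. It equals $\Psi_+(d_\varphi)$ near infinity, because $w_1-a\le-a$.
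\end{proof}

\section{Proof of the main theorems}

We first prove a slightly stronger form of \eqref{mainineq}, which will also settle the case of equality.

\begin{prop}\label{strong}
For every envelope $E$ of $\Omega$,
\[
\int_{\Sigma\setminus E}\tL^+\,d\mu\ge\omega_m^{\frac{2k}m}\cA(\Omega)^{\frac{m-2k}m}.
\]
\end{prop}

\begin{proof}
\emph{Step 1: the obstacle.} Fix $R$ with $E\Subset\B_R$. Fix a smooth function $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$, such that on $(0,1)$ the derivative $\chi'$ is positive, first increasing and then decreasing. For $Z>2C_0$ and small $\delta,\e>0$ let
\[
\psi_0=Z\big(\chi(\dist(\cdot,\Omega)/\delta)-1\big).
\]
Take $\varphi_*$ from Proposition \ref{profile}, then $\varphi$ from Lemma \ref{conf}, and then $\underline w$ from Proposition \ref{profile}(ii). Write $d=d_\varphi$ and
\[
\alpha(\xi)=(1-\e)^{1/q}e^{\varphi_*(\xi)-\varphi(\xi)-\e}\in(0,1).
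\]
For large $T$ choose a smooth positive function $\upsilon$ with $0\le\upsilon'\le\e\upsilon$, equal to a constant less than $\min\alpha$ on $(-\infty,T+1]$ and equal to $1$ near $+\infty$. Put $\lambda=\upsilon\lambda_+$ and
\[
\psi=\psi_0+\chi(d-T)\Psi_\lambda(d).
\]
Since $\Psi_+\le\Psi_\lambda<0$, we have $\underline w\le\psi\le\psi_0$. Near infinity $\psi=\underline w=\Psi_+(d)$.

Let $w_\tau$ be given by Proposition \ref{obstacle}. Along a sequence $\tau\to0$ these functions converge uniformly to some $w\in\mathcal S$ with $w\le\psi$. On the contact set $\mathcal C=\{w=\psi\}$ we have $\Lambda[\psi]\ge0$, and hence $P[\psi]\ge0$. Because $w<0$, for large $t$ and small $\tau$ the set $K=\{d\le t\}$ is a sublevel set of $w_\tau$, and Lemma \ref{flux} applies to it.

In Steps 2--4 the quantities $h$, $\rho$, $\theta$, $\bn$, $p_1$, $c$ refer to $w_\tau$, and the constants in the error terms in $\tau$ may depend on all the other data. Applying Lemma \ref{cone}(ii) to $h+C\sqrt\tau I$, we have almost everywhere on $\{\rho>0\}$
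\begin{equation}\label{approx}
\theta p_1\ge\theta-C\sqrt\tau,\qquad\theta(qp_1+c)\ge-C\sqrt\tau .
\end{equation}

\smallskip
\emph{Step 2: the total curvature at infinity.} We claim that
\begin{equation}\label{source}
\fm_\varphi(\S^m)\le\int_{\mathcal C}P[\psi]\,dvol .
\end{equation}
By Lemma \ref{cone}(i), $h+I\in\Gamma_{2k+1}^+$ almost everywhere. The tensor $T_{j-2}(h)$ is a linear combination of the $T_i(h+I)$ with $i\le j-2$. So $|T_{j-2}(h)|\le C\sum_{i\le j-2}\s_i(h+I)$. Likewise $\s_j(h+I)$ is a linear combination of $\s_0(h),\dots,\s_j(h)$. The right side of \eqref{flux2} does not depend on $\tau$. Induction on $j$ therefore bounds $\int_K\s_j(h+I)$ independently of $\tau$ for $j\le2k+1$. By Lemma \ref{cone}(v),
\[
\int_{\{w_\tau<\psi\}}|P[w_\tau]|\,dvol\le C\sqrt\tau .
\]

Almost everywhere on $\{w_\tau=\psi\}$ we have $P[w_\tau]=P[\psi]$. For small $\tau$ this set lies in any given neighborhood of $\mathcal C$. Letting $\tau\to0$ in \eqref{flux1}, we get $\int_{S_t}\theta^{2k+1}\tL\le\int_{\mathcal C\cap K}P[\psi]$. Now \eqref{limits} gives \eqref{source}.

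\smallskip
\emph{Step 3: the volume at infinity.} We claim that
\begin{equation}\label{volume}
vol(g_\varphi)\ge\cA(\Omega)-C_1/Z,\qquad C_1=C_1(n,k,R).
\end{equation}
The vector field $Y=\theta^{m/q}\bn$ is Lipschitz. By \eqref{approx},
\[
\dv Y=m\theta^{m/q}(p_1+c/q)\ge-C\sqrt\tau
\]
where $\rho>0$, and $\dv Y=0$ almost everywhere on $\{\rho=0\}$. The function $\zeta=\min\{1,(-w_\tau-C_0)_+/(Z-C_0)\}$ vanishes outside $\B_{R+1}$. Hence
\[
\int_{S_t}\theta^{m/q}+C\sqrt\tau\ge\int_K\zeta\dv Y=\frac1{Z-C_0}\int_{\{-Z<w_\tau<-C_0\}}\theta^{m/q}\rho\,dvol .
\]
The quantity $\rho(1-\theta^{m/q})$ is bounded in terms of $m/q$ alone. For $-Z<y<-C_0$ the set $\{w_\tau<y\}$ contains $\Omega$ and lies in $\B_{R+1}$, so its perimeter is at least $\cA(\Omega)$. By the coarea formula the right side is at least $\cA(\Omega)-C_1/Z$. Letting $\tau\to0$ and then $t\to\infty$ proves \eqref{volume}.

\smallskip
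\emph{Step 4: $(w+Z)_+$ is locally constant in $E$.} Now let $Y=\theta\bn/\max\{\theta,\tau^{1/4}\}$. Almost everywhere, its divergence is $mp_1$ where $\theta>\tau^{1/4}$, and $\tau^{-1/4}\theta(mp_1+c)$ where $0<\theta\le\tau^{1/4}$. So \eqref{approx} gives
\[
\dv Y\ge(m-q)\theta-C\tau^{1/4}.
\]

Let $f=(w_\tau+Z)_+$. For $y>0$ the set $E\cap\{f<y\}$ contains $\Omega$. By the minimality of $E$, for almost every $y>0$ we have $\mathcal H^m(\partial^*E\cap\{f>y\})\le\mathcal H^m(E\cap\{f=y\})$. Integration in $y$ gives $\int_{\partial^*E}f\le\int_E|Df|$. Therefore
\[
\int_Ef\dv Y\le\int_{\partial^*E}f-\int_E|Y||Df|\le\int_E(1-|Y|)|Df|\le C\tau^{1/4}.
\]
Thus $\int_Ef\theta\to0$. The gradients are uniformly bounded, so $\int_E|D(f^2)|\to0$, and the assertion follows.

\smallskip
\emph{Step 5: the contact set.} The function $\psi$ is locally constant away from the collar $\{0\le\dist(\cdot,\Omega)\le\delta\}\setminus\Omega$ and from $\{d\ge T\}$. Only these two regions contribute to \eqref{source}.

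In the open collar, the level sets of $\psi$ are the parallel hypersurfaces $\Sigma_y$, $0<y<\delta$. The quantity $\theta$ of $\psi$ depends only on $y$, and $b=0$. So
\[
P[\psi]=(\theta^{2k+1})'\,\tL+(m-2k)\theta^{2k+1}\tN .
\]
At a point of $\mathcal C$ in the open collar we have $B\in\overline\cG$, so $\tL=\tL^+$. Such a point is not in $E$, by Step 4, since $\psi>-Z$ and $D\psi\ne0$ there. By the choice of $\chi$, the positive part of $(\theta^{2k+1})'$ has integral at most $1$. Hence the collar contributes at most
\[
J_\delta:=\sup_{0<y<\delta}\int_{\Sigma_y\setminus E}\tL^+\,d\mu+C_\Sigma\,\delta ,
\]
where $C_\Sigma$ depends only on $\Sigma$ and $k$.

At a point $(t,\xi)\in\mathcal C$ with $t=d\ge T$, Proposition \ref{profile}(i) and $\upsilon'\le\e\upsilon$ give
\[
\frac1qe^{-q(t+\varphi-\varphi_*+\e)}\le-\psi\le-\Psi_\lambda(t)\le\frac{\upsilon(t)^qe^{-qt}}{q(1-\e)} .
\]
This says that $\upsilon(t)\ge\alpha(\xi)$. In particular $t>T+1$, so $\psi=\Psi_\lambda(d)$ near the point. Since $(\lambda^{m-2k})'=(\upsilon^{m-2k})'+O(e^{-\gamma t})$, formula \eqref{Pfar} shows that this region contributes at most
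\[
\int_{\S^m}(1-\alpha^{m-2k})\,d\fm_\varphi+O(e^{-\gamma T}).
\]

We insert both bounds in \eqref{source} and let $T\to\infty$. This gives $\int\alpha^{m-2k}d\fm_\varphi\le J_\delta$. By Lemma \ref{conf}, \eqref{GW} and \eqref{volume}, for large $Z$,
\[
J_\delta\ge\big((1-\e)^{1/q}e^{-2\e}\big)^{m-2k}\Big\{\omega_m^{\frac{2k}m}\big(\cA(\Omega)-C_1/Z\big)^{\frac{m-2k}m}-\e\Big\}.
\]
Let $\e\to0$ and $Z\to\infty$. Finally, $E$ is open and $\tL^+$ is continuous, so $\limsup_{\delta\to0}J_\delta\le\int_{\Sigma\setminus E}\tL^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Inequality \eqref{mainineq} follows from \eqref{Lk} and Proposition \ref{strong}. A geodesic sphere of radius $r$ has $\tL=\sinh^{-2k}r$ and $\cA=\omega_m\sinh^mr$, so it gives equality.

Conversely, assume equality. The set $\Sigma_+$ is open and nonempty. By Proposition \ref{strong} it does not meet any envelope $E$, so $\Sigma_+\subset\partial E$. As $\partial E$ is a $C^1$ hypersurface near these points, every envelope coincides with $\Omega$ in some neighborhood of $\Sigma_+$.

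Let $0\le f\in C_c^\infty(\Sigma_+)$. For small $t>0$ let $\Omega_t$ be bounded by the normal graph of $tf$, and let $E_t$ be an envelope of $\Omega_t$ inside a fixed ball. Since $\Omega_t$ is the image of $\Omega$ under a diffeomorphism close to the identity, $\cA(\Omega_t)\to\cA(\Omega)$. So along a sequence $t\to0$ the sets $E_t$ converge in $L^1$, together with their perimeters, to an envelope $E$ of $\Omega$.

Choose a compactly supported vector field $Y$, supported where $E$ coincides with $\Omega$, whose flow satisfies $\Phi_t(\Omega)=\Omega_t$ for small $t$. Then
\[
\cA(\Omega)\le\Per(\Phi_{-t}E_t)=\cA(\Omega_t)-t\int_{\partial^*E_t}\dv^\top Y+O(t^2).
\]
By Reshetnyak's continuity theorem the last integral tends to $\int_{\partial^*E}\dv^\top Y=m\int_\Sigma p_1f$.

Now apply \eqref{mainineq} to $\Omega_t$ and use \eqref{var}. With $a=(\omega_m/\cA(\Omega))^{2k/m}$ we obtain $\int\tN f\ge a\int p_1f$. Since $f$ is arbitrary, Lemma \ref{cone}(iii) gives
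\begin{equation}\label{EL}
\tL\ge\tN/p_1\ge a\qquad\text{on }\Sigma_+ .
\end{equation}
Because $\tL=0$ on $\partial\cG$, the set $\Sigma_+$ is also closed, and so $\Sigma_+=\Sigma$. Then
\[
a\,\cA(\Omega)=\int_\Sigma\tL\ge a|\Sigma|\ge a\,\cA(\Omega),
\]
so equality holds throughout \eqref{EL}. By Lemma \ref{cone}(iii), $\Sigma$ is totally umbilical, hence a geodesic sphere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
If $L_k\ge0$ and $\cA(\Omega)=|\Sigma|$, then Theorem \ref{main} gives \eqref{GWW} and its equality case.

By the divergence theorem, $\Sigma$ is outward minimizing whenever it is the first leaf of a foliation of $\H^n\setminus\Omega$ by closed hypersurfaces of nonnegative mean curvature. For convex $\Sigma$ the parallel hypersurfaces form such a foliation. Suppose that $\Sigma$ is star-shaped, that is, a smooth radial graph, and that $L_k>0$. At a point farthest from the origin we have $B>I$. By connectedness $B\in\cG$ everywhere, so $p_1>1$. By Gerhardt \cite{Gerhardt}, the inverse mean curvature flow of a star-shaped hypersurface of positive mean curvature is smooth for all time and expands to infinity. It provides the foliation.
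\end{proof}

\begin{rema}
In \eqref{mainineq} one cannot replace $\cA(\Omega)$ by $|\Sigma|$. Take a spherical shell and join its two boundary spheres by a tunnel of radius $\e$, rounded off at scale $\e$. The inner sphere and the wall of the tunnel have negative mean curvature, so they do not meet $\Sigma_+$. The two ends of the tunnel contribute $O(\e^{m-2k})$. Thus the left side tends to its value for the outer sphere, while $|\Sigma|$ tends to the sum of the two areas.
\end{rema}

\section{Convex counterexamples for $k\ge2$}

\begin{proof}[Proof of Theorem \ref{counter}]
We first find $f\in C_c^\infty(\R^m)$ with $\mathcal E(f):=\int f\,\s_k(-D^2f)<0$. Integration by parts and \eqref{minors} give
\[
k\,\mathcal E(f)=\int T_{k-1}(-D^2f)(Df,Df)=\int_{\{Df\ne0\}}|Df|^{k+1}\s_{k-1}(B_f),
\]
where $B_f$ is the shape operator of the level sets for the normal $-Df/|Df|$.

Since $k\ge2$, there is a bounded smooth domain $G\subset\R^m$ whose boundary has $\s_{k-1}<0$ at some point. Choose a smooth function $a>0$ on $\partial G$ with $\int_{\partial G}a^{-k}\s_{k-1}<0$, and extend it constantly along the normals. With $\chi$ as in Section 6, let $f=1-\chi(\dist(\cdot,G)/(\delta a))$ near $\partial G$, continued by $1$ inside and by $0$ outside. As $\delta\to0$ the regular level sets converge smoothly to $\partial G$, and
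\[
k\,\delta^k\mathcal E(f)\longrightarrow\int_0^1(\chi')^{k+1}\cdot\int_{\partial G}a^{-k}\s_{k-1}<0 .
\]
Fix $\delta$ so that $\mathcal E(f)<0$.

Identify a horosphere with $\R^m$, and let $H_t$ be the normal graph of $tf$ over it. Its shape operator is $I-tD^2f+O(t^2)$. By \eqref{vertex} and \eqref{var},
\[
\frac d{dt}\int_{H_t}\tL=\frac{(m-2k)2^k}{C_m^k}\,\mathcal E(f)\,t^k+O(t^{k+1}).
\]
We can therefore fix $t>0$ such that $|\kappa_i-1|<\e/2$ on $H_t$ and $\int_{H_t}\tL=-2c_3<0$.

As $r\to\infty$, the spheres $\partial\B_r$ converge smoothly to a horosphere on intrinsic balls of any fixed radius. Take this radius large enough for the support of $f$. The sphere $\partial\B_r$ contains at least $c_4|\partial\B_r|$ disjoint balls of that radius, with $c_4>0$ independent of $r$. In each of them, replace the sphere by the normal graph of $tf$, using normal coordinates.

For large $r$ the resulting hypersurface $\Sigma$ has $|\kappa_i-1|<\e$, so it is convex. Its area is comparable to $|\partial\B_r|$, and
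\[
\int_\Sigma\tL\le\big(\sinh^{-2k}r-c_3c_4\big)|\partial\B_r| .
\]
This proves the theorem.
\end{proof}

So for $k\ge2$ convexity cannot replace the sign condition in Theorem \ref{main2}. We have not been able to decide whether the outward minimizing condition is needed when $L_k$ is positive everywhere.

\begin{conj}
Let $2\le2k<n-1$. Inequality \eqref{GWW} holds for every closed embedded hypersurface in $\H^n$ with $L_k>0$.
\end{conj}

Theorem \ref{main} proves this with $\cA(\Omega)$ in place of $|\Sigma|$. By scaling, the conjecture would imply the sharp inequality between $\int\s_{2k}$ and the area for all closed embedded hypersurfaces of $\R^n$ with $\kappa\in\Gamma_{2k}^+$. To our knowledge that problem is also open.

\end{document}
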